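# Sharp boundary estimates for derivatives of solutions to semilinear degenerate elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for semilinear degenerate elliptic systems that are nondegenerate along the normal to the boundary. For boundary data in $C^{m-1,1}$, $m\ge1$, we prove that the $m$-th derivatives of the solution grow at most logarithmically at the boundary. They are bounded if the $m$-th derivatives of the data are Dini continuous. Previous estimates in this setting, for $m=1,2$, allowed power growth and needed stronger hypotheses. We also determine when the logarithm occurs: exactly when the diffusion matrix has rank at least two at some boundary point.

## 1. Introduction and results

Let $D\subset\mathbb R^d$ be a bounded domain with defining function $\psi$, and put $D_h=\{x\in D:\psi>h\}$. Let $\sigma(x)$ be a $d\times d_1$ matrix with columns $\sigma^j$, and set
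$$\mathcal L=\tfrac12\operatorname{tr}(\sigma\sigma^*\nabla^2)+b\cdot\nabla,\qquad X_j=\sigma^j\cdot\nabla,\qquad Xu=\nabla u\,\sigma,\qquad \partial_\xi=\xi\cdot\nabla .$$
All norms of vectors, matrices and tensors are Euclidean. For $u:\overline D\to\mathbb R^k$ we consider
$$\mathcal Lu+f(x,u,Xu)=0\ \text{ in }D,\qquad u=g\ \text{ on }\partial D. \tag{1.1}$$

### 1.1. Known results

Assume nondegeneracy along the normal and an interior condition on the first derivatives of $\sigma$ and $b$. The best estimates known to us, for $g\in C^{0,1}$ and $g\in C^{1,1}$ respectively, have the form
$$|\partial_\xi u|\le N\big(|\xi|+\psi^{-\alpha_1}|\partial_\xi\psi|\big),\qquad |\partial_\xi^2u|\le N\big(|\xi|^2+\psi^{-\alpha_2}|\partial_\xi\psi|^2\big). \tag{1.2}$$

- Dai, Tang and Wu [DTW] proved (1.2) for the system (1.1), with $(\alpha_1,\alpha_2)=(3/4,7/4)$.
- Zhou [Z1, Theorem 3.1] proved (1.2) for a single linear equation, with $(\alpha_1,\alpha_2)=(1/2,1)$. He left open whether these estimates are sharp [Z1, Remark 3.1]. Related bounds for Bellman equations are in [Z2].

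Krylov [K2] bounded second derivatives up to the boundary for scalar Bellman equations when $g\in C^4$. For the Laplacian with Lipschitz data, a logarithmic gradient bound is known [HS].

### 1.2. Hypotheses

Fix an integer $m\ge1$.

**(A1)** $\sigma,b\in C^m_b(\mathbb R^d)$ and $\psi\in C_b^{m+2}(\mathbb R^d)$. We have $\psi>0$ in $D$, while $\psi=0$ and $X\psi\ne0$ on $\partial D$.

**(A2)** The function $f(x,y,z)$ and its derivatives of order less than $m$ are Lipschitz on $\overline D\times\{|y|\le r\}\times\mathbb R^{k\times d_1}$ for every $r$. Moreover,
$$|f(x,y,z)-f(x,y',z')|\le L_1|y-y'|+L_0|z-z'|,$$
$$(f(x,y,z)-f(x,y',z))\cdot(y-y')\le-\mu(x)|y-y'|^2,$$
where $\mu\in C(\overline D)$. For some constant $\delta\ge0$,
$$\mu_0(x):=\mu(x)-\tfrac12L_0^2-\delta\ge0 .$$
If $\delta=0$, we also assume $\mathcal L\psi\le-1$ in $D$.

**(A3)** There is a locally bounded function $M:D\to[0,\infty)$ with the following property. For each $x\in D$ and unit vector $\xi$ there are $r\in\mathbb R$ and a skew-symmetric matrix $P$, with $|r|+|P|\le M(x)$, such that
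$$\bar\sigma=\partial_\xi\sigma+r\sigma+\sigma P,\qquad \bar b=\partial_\xi b+2rb$$
satisfy
$$\Sigma_m:=\frac m2|\bar\sigma|^2+\frac{m(m-2)}2|\bar\sigma^*\xi|^2+m\,\xi\cdot\bar b+mL_0|\bar\sigma^*\xi|\ \le\ \mu_0+M|\sigma^*\xi| .$$

The quotient $\Sigma_m/m$ is nondecreasing in $m$, and the right side is nonnegative. So (A3) for $m$ implies (A3) for all lower orders.

We take $g\in W^{m,\infty}(\mathbb R^d)$, with norm $|g|_{m-1,1}$. By extension, this is the same as taking $g\in C^{m-1,1}(\overline D)$. Define
$$\omega(t)=\sup_{|a|\le t}\|\nabla^mg(\cdot+a)-\nabla^mg\|_\infty,\qquad \Lambda(t)=\int_{t\wedge1}^1\frac{\omega(s)}s\,ds .$$
We always have $\Lambda(t)\le2|g|_{m-1,1}\log^+(1/t)$.

The size of the data is measured by
$$E_0=\|g\|_\infty+\|f(\cdot,0,0)\|_\infty,\qquad E_1=|g|_{0,1}+\|f(\cdot,0,0)\|_\infty+\|f_x\|_\infty,$$
$$E_2=|g|_{1,1}+E_1+\Gamma(1+E_1^2),\qquad \Gamma=\|\nabla^2f\|_\infty .$$
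Norms of derivatives of $f$ are taken over $|y|\le1+N_0E_0$. Here $N_0=1+2/\delta$ if $\delta>0$, and $N_0=1+4\max_{\overline D}\psi$ if $\delta=0$. Up to constants, $E_1$ and $E_2$ are bounded by the corresponding factors in [DTW].

The constants $N,C,c$ depend only on $m$, the dimensions, $D$, $\psi$, the $C^m$ norms of $\sigma$ and $b$, a lower bound for $|X\psi|$ on $\partial D$, and $L_0,L_1,\delta,M$. For $m\ge3$ we set $E_m=1$ and let constants depend also on bounds for $E_0$ and for the derivatives of $f,g$ up to order $m$.

**Solutions.** Let $dx_t=b(x_t)dt+\sigma(x_t)dW_t$ with $x_0=x$. Let $\tau$ and $\tau_h$ be the exit times from $D$ and $D_h$. A *solution* of (1.1) is a function $u\in C(\overline D)$, equal to $g$ on $\partial D$, such that for all $x\in D$ and $h,t_0>0$ the process $Y_t=u(x_t)$ satisfies
$$dY_t=-f(x_t,Y_t,Z_t)\,dt+Z_t\,dW_t\quad\text{on }[0,t_0\wedge\tau_h] \tag{1.3}$$
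for some square-integrable adapted $Z$. This is the probabilistic solution studied in [DTW] (see [DP, Lemma 6.2 and Proposition 6.3]). In the linear case it is the Feynman–Kac solution of [Z1].

### 1.3. Results

**Theorem 1.** *Under (A1)–(A3), problem (1.1) has a unique solution. It belongs to $C^{m-1}(\overline D)\cap C^{m-1,1}_{\rm loc}(D)$, and for a.e. $x\in D$ and all $\xi\in\mathbb R^d$,*
$$|\partial_\xi^mu|\le N\Big(E_m|\xi|^m+\Lambda(\psi)\,|\xi|^{m-1}|\partial_\xi\psi|\Big). \tag{1.4}$$
*In particular:*

1. *For every $g\in C^{m-1,1}$,*
$$|\partial_\xi^mu|\le NE_m\Big(|\xi|^m+|\xi|^{m-1}|\partial_\xi\psi|\log^+\frac1\psi\Big),$$
*and $u\in W^{m,p}(D)$ for all $p<\infty$.*
2. *If $\int_0^1\omega(s)s^{-1}ds<\infty$, then $u\in C^{m-1,1}(\overline D)$.*

*If $m\ge2$, then $u$ is also the unique function in $C^{1,1}_{\rm loc}(D)\cap C(\overline D)$ that satisfies the equation a.e. and equals $g$ on $\partial D$.*

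**Theorem 2.** *Assume (A1)–(A3) and $\sigma\in C^2_b$.*

**(a)** *If $\sigma$ has rank one at every point of $\partial D$, then $\|\nabla^mu\|_{L^\infty(D)}\le NE_m$ for every $g\in C^{m-1,1}$. Here $N$ also depends on the $C^2$ norm of $\sigma$.*

**(b)** *Suppose $\sigma$ has rank at least two at some point of $\partial D$. Let $\omega_0:(0,\infty)\to(0,1]$ be nondecreasing, with $\omega_0(s)/\sqrt s$ nonincreasing. Then there are $g\in C^{m-1,1}$ and constants $c,C>0$ such that $\omega\le C\omega_0$ and, for all small $t$,*
$$\|\nabla^mu\|_{L^\infty(D_t)}\ge c\int_t^1\frac{\omega_0(s)}s\,ds-C .$$
*In particular, $\omega_0\equiv1$ shows that the logarithm is attained, for every admissible $f$.*

Thus the weights in (1.2) can be replaced by $\log^+(1/\psi)$ and its square, even for systems. This answers the question in [Z1]: those estimates are not sharp, and the optimal growth is logarithmic. Theorem 1 also covers all orders $m$. It gives bounded second derivatives from $C^{2,\rm Dini}$ data. We do not treat Bellman equations or characteristic boundaries.

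### 1.4. The earlier hypotheses imply ours

The hypotheses (H7) and (H10)$_p$ of [DTW] give $\mu>2L_0^2$ and
$$(4p-1)|\bar\sigma|^2+2\xi\cdot\bar b\le\mu-2L_0^2-\tfrac1{2p}+\tfrac12M|\sigma^*\xi|^2 .$$
They use $p=1$ for the gradient and $p=2$ for the Hessian. Since $\Sigma_2\le2|\bar\sigma|^2+2\xi\cdot\bar b+L_0^2$, either choice implies (A3) for $m=2$, with $\delta=\min(\frac14,\mu-\frac12L_0^2)>0$. So their condition for the gradient already suffices for our Hessian estimate, and their assumption $\mathcal L\psi\le-1$ is not needed.

The setting of [Z1] is $f=f_0(x)-c(x)y$ with $c\ge0$ and $\mathcal L\psi\le-1$. Its Assumption 3.2 implies (A3) for $m=2$, with $\mu=c$ and $L_0=\delta=0$.

### 1.5. Method

We use Bernstein's method, whose application to degenerate equations is classical [OR]. The parameters $r,P,M$ and the operator in the variables $(x,\xi)$ in Section 3 come from Krylov's quasiderivatives [K1]. The division into a boundary strip and an interior region follows [K2, Z1].

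The logarithm comes from the treatment of the strip. There the tangential derivatives, the fields $X_j$ and the equation together control all derivatives. A local Bernstein argument then works as for a uniformly elliptic operator, up to a purely tangential error that we bound separately.

## 2. Preliminaries

In Sections 2–4 we assume that $\sigma,b,f,g$ are smooth, that $g$ has bounded derivatives, and that $u\in C^\infty(D)\cap C^m(\overline D)$ solves (1.1) classically. If $\delta=0$, we use only $\mathcal L\psi\le-\frac12$. We often use the identity
$$\mathcal L|V|^2=2V\cdot\mathcal LV+|XV|^2 .$$

Choose $c_0>0$ and a small $h_0\in(0,1)$ such that
$$|X\psi|^2\ge2c_0,\qquad 2h_0|\mathcal L\psi|\le c_0\qquad\text{in }S:=\{x\in D:\psi<h_0\}. \tag{2.1}$$
In $D$, the function $\psi$ is comparable to $\operatorname{dist}(\cdot,\partial D)$.

**Lemma 1.** *For each $K\ge0$ there is $w\in C^2(\overline D)$ with $0\le w\le C_K$ and $\mathcal Lw+K|Xw|-\delta w\le-1$. Moreover, $|u|\le N_0E_0$.*

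*Proof.* If $\delta>0$, take $w=1/\delta$. If $\delta=0$, take a large multiple of $w_0=1-e^{-\lambda\psi}$ with $\lambda=2K^2+1$. Indeed,
$$\mathcal Lw_0+K|Xw_0|=\lambda e^{-\lambda\psi}\big(\mathcal L\psi-\tfrac\lambda2|X\psi|^2+K|X\psi|\big)\le-\tfrac\lambda4e^{-\lambda\psi}.$$

Let $s=\sup|u|$. By (A2),
$$\mathcal L|u|^2\ge(2\mu-L_0^2)|u|^2-2E_0|u|\ge\delta|u|^2-2E_0s. \tag{2.2}$$
Use $w=1/\delta$ if $\delta>0$, and $w=2\psi$ if $\delta=0$. For $\varepsilon>0$, the function $|u|^2-(2E_0s+\varepsilon)w$ has no positive interior maximum. Hence $s^2\le E_0^2+2E_0s\sup w$, which gives $s\le N_0E_0$. ∎

The next lemma is stated for viscosity inequalities, as needed in Section 6. Thus $\mathcal Lv\ge-q$ means that $\mathcal L\phi\ge-q$ at every local maximum of $v-\phi$ with $\phi\in C^2$.

**Lemma 2.** *Let $q\ge0$ be continuous on $(0,h_0]$, with $\int_0^{h_0}sq(s)\,ds<\infty$. There is a function $\phi_q$ such that*
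$$\mathcal L\phi_q(\psi)\le-q(\psi)\ \text{ in }S,\qquad 0\le\phi_q(t)\le C\int_0^{h_0}\min(s,t)\,q(s)\,ds .$$
*Suppose $v\in C(\overline S)$ satisfies $\mathcal Lv\ge-q(\psi)$ in $S$, $v\le A_0$ on $\partial D$, and $v\le A_0+A_1$ on $\{\psi=h_0\}$, where $A_1\ge0$. Then*
$$v\le A_0+CA_1\psi+\phi_q(\psi)\quad\text{in }S.$$

*Proof.* Let $K=\sup_S|\mathcal L\psi|$ and
$$\phi_q(t)=\frac1{c_0}\int_0^t\int_r^{h_0}e^{K(s-r)/c_0}q(s)\,ds\,dr .$$
Then $\phi_q'\ge0\ge\phi_q''$, so $\mathcal L\phi_q(\psi)\le K\phi_q'+c_0\phi_q''=-q$. The size bound follows from Fubini's theorem.

Put $\tilde q=q+A_1/\phi_1(h_0)+\varepsilon$. The function $v-\phi_{\tilde q}(\psi)$ has no interior maximum and is at most $A_0$ on $\partial S$. Let $\varepsilon\to0$. ∎

Note that $\phi_q(t)\le Ct$ whenever $q(t)\le t^{-1/2}$.

**Lemma 3.** *Let $\gamma\in C^1(\mathbb R^d)$ satisfy $|\nabla\gamma|\le A_0$, and let $\omega_\gamma$ be the modulus of continuity of $\nabla\gamma$. There is $G\in C^2(S)\cap C(\overline S)$ with*
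$$|G-\gamma|\le A_0\psi,\qquad |\mathcal LG|\le C\big(A_0+\omega_\gamma(\psi)/\psi\big).$$

*Proof.* Let $\varrho$ be a mollifier supported in the unit ball. Put $\tilde G(x,t)=\int\gamma(x-ta)\varrho(a)\,da$. Its first derivatives are bounded by $A_0$. Each second derivative is a sum of terms $t^{-1}\int\partial_i\gamma(x-ta)\kappa(a)\,da$, where $\kappa$ is smooth, is supported in the unit ball and has mean zero. Such a term is bounded by $C\omega_\gamma(t)/t$. Take $G(x)=\tilde G(x,\psi(x))$. ∎

Let $\nu=\nabla\psi/|\nabla\psi|$ on $\overline S$. Extend $\Pi=I-\nu\nu^*$ to a compactly supported $C^{m+1}$ matrix function on $\mathbb R^d$. Put $T_i=\sum_j\Pi_{ij}\partial_j$. These fields are tangent to $\partial D$. We write $T^jv$ for the array of all $T_{i_1}\cdots T_{i_j}v$.

**Lemma 4.** *For $v\in C^2(S)$,*
$$|\nabla v|\le C(|Tv|+|Xv|), \tag{2.3}$$
$$|\nabla^2v|\le C(|T\nabla v|+|\nabla v|+|\mathcal Lv|), \tag{2.4}$$
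$$|X\nabla v|\le C(|XTv|+|\nabla v|+|\mathcal Lv|). \tag{2.5}$$

*Proof.* Put $s=\sigma^*\nu$, so that $|s|\ge c$. Inequality (2.3) follows from $(\partial_\nu v)s=\sigma^*\nabla v-\sigma^*\Pi\nabla v$.

Let $Q=\nabla^2v$. Then $|\operatorname{tr}(\sigma^*Q\sigma)|\le C(|\nabla v|+|\mathcal Lv|)$. By symmetry, $Q=(\nu^*Q\nu)\nu\nu^*+O(|\Pi Q|)$. Hence $\operatorname{tr}(\sigma^*Q\sigma)=|s|^2\nu^*Q\nu+O(|\Pi Q|)$, and (2.4) follows.

For (2.5), put $p=\sigma^*Q\nu$. Then
$$Q\sigma=\Pi Q\sigma+\nu p^*,\qquad \sigma^*Q\sigma=\sigma^*\Pi Q\sigma+sp^* .$$
Taking the skew-symmetric part and the trace of the second identity gives
$$|sp^*-ps^*|+|s\cdot p|\le C\big(|\Pi Q\sigma|+|\operatorname{tr}(\sigma^*Q\sigma)|\big).$$
This bounds $|p|$, because $|s|^2|p|^2=(s\cdot p)^2+\frac12|sp^*-ps^*|^2$. Finally, $|\Pi Q\sigma|\le|XTv|+C|\nabla v|$. ∎

## 3. The a priori estimate: interior part

**Proposition.** *In the smooth setting of Section 2, estimate (1.4) holds. Hypothesis (A3) is needed only on $D_{h_*}$, where $h_*>0$ depends only on the same quantities as $N$.*

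The proof occupies Sections 3 and 4 and is by induction on $m$. Assume the proposition for all lower orders. For $m=1$ nothing is assumed.

Write $E=E_m$. Put $E'=E_1$ if $m\le2$, and $E'=1$ if $m\ge3$. We may assume $E'>0$, since otherwise $u=0$. Set
$$H=E'+\sum_{j<m}|\nabla^ju|,\qquad J=|X\nabla^{m-1}u|,\qquad U=E+|\nabla^mu|,$$
$$R=\Gamma(1+|\nabla u|^2+J^2)\ \text{ if }m=2,\qquad R=0\ \text{ otherwise}.$$

For $j<m$ the function $\nabla^jg$ is Lipschitz, so the function $\Lambda$ of order $j$ is at most $|g|_{m-1,1}$. Lemma 1 and the induction hypothesis therefore give
$$H\le CE,\qquad H\le CE'\psi^{-1/4}\qquad\text{in }D. \tag{3.1}$$
For $m=2$, the second bound comes from the logarithmic gradient estimate.

### 3.1. Differentiating the system

Let $|\xi|=1$. Leibniz's rule gives
$$\begin{aligned}\partial_\xi^m(\mathcal Lu)={}&\mathcal L\partial_\xi^mu+m\sum_j\nabla^2\partial_\xi^{m-1}u[\sigma^j,\partial_\xi\sigma^j]+\binom m2\sum_j\nabla^2\partial_\xi^{m-2}u[\partial_\xi\sigma^j,\partial_\xi\sigma^j]\\&+m\nabla\partial_\xi^{m-1}u[\partial_\xi b]+O(H+J),\end{aligned} \tag{3.2}$$
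$$\partial_\xi^m(Xu)=X\partial_\xi^mu+m(\nabla\partial_\xi^{m-1}u)\,\partial_\xi\sigma+O(H). \tag{3.3}$$
The binomial term is absent if $m=1$. The $O(J)$ term accounts for $\nabla^2\partial_\xi^{m-2}u[\sigma^j,\partial_\xi^2\sigma^j]$.

The equation and the chain rule give
$$\partial_\xi^m(\mathcal Lu)=-f_y\,\partial_\xi^mu-f_z\,\partial_\xi^m(Xu)+O(H+J+R). \tag{3.4}$$
Indeed, for $m=1$ the remainder is $-f_x\xi$. For $m=2$ it is $-\nabla^2f$ evaluated twice on $(\xi,\partial_\xi u,\partial_\xi Xu)$. For $m\ge3$, each remainder term contains at least two derivatives of $(x,u,Xu)$, of total order $m$. Those of order at most $m-2$ are bounded by (3.1). At most one has order $m-1$, and it is $O(1+J)$.

By polarization, these formulas and their lower-order versions yield
$$\begin{gathered}|\mathcal L\nabla^ju|\le CH\quad(j\le m-2),\qquad |\mathcal L\nabla^{m-1}u|\le C(H+J),\\ |\mathcal L\nabla^mu|\le C(U+|X\nabla^mu|+R).\end{gathered} \tag{3.5}$$

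### 3.2. An interior maximum principle

**Lemma 5.** *For $0<h<h_0$,*
$$\sup_{D_h}|\nabla^mu|\le C\sup_{\partial D_h}|\nabla^mu|+C_hE,$$
*where $C$ does not depend on $h$. Hypothesis (A3) is used only on $D_h$.*

*Proof.* In this proof, implied constants may depend on $h$. Put $\mathcal E=E(1+J^2/E'^2)$. By (3.1) and the definition of $E_2$, we have $H+J+R=O(\mathcal E)$ on $D_h$. Let
$$V(x,\xi)=\partial_\xi^mu(x),\qquad F(x)=\max_{|\xi|=1}|V(x,\xi)| .$$
The function $F$ is comparable to $|\nabla^mu|$, with constants independent of $h$.

*Claim.* There is $K=K_h$ with the following property. If $\phi\in C^2$ touches $F$ from above at $x\in D_h$ and $\phi(x)>0$, then
$$\mathcal L\phi+K|X\phi|-\delta\phi\ge-C_h\mathcal E\quad\text{at }x. \tag{3.6}$$

Choose a unit vector $\xi$ with $|V(x,\xi)|=F(x)$. Then $|V|-\phi|\xi|^m$, as a function on $\mathbb R^{2d}$, has a local maximum equal to zero at $(x,\xi)$. Take $r,P,\bar\sigma,\bar b$ from (A3) at this point. With all coefficients frozen there, define
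$$\hat X_j=\sigma^j\cdot\nabla_x+\bar\sigma^j\cdot\nabla_\xi,\qquad \hat{\mathcal L}=\tfrac12\sum_j\hat X_j^2+b\cdot\nabla_x+\bar b\cdot\nabla_\xi .$$

The quantities $\hat{\mathcal L}V$ and $Z:=\hat XV$ are the explicit parts of the right sides of (3.2) and (3.3), with $\partial_\xi\sigma,\partial_\xi b$ replaced by $\bar\sigma,\bar b$. The columns of $\bar\sigma-\partial_\xi\sigma$ are bounded linear combinations of those of $\sigma$. Also $\operatorname{tr}(\sigma^*Q\sigma P)=0$ for every symmetric $Q$. Therefore
$$\hat{\mathcal L}V=\partial_\xi^m(\mathcal Lu)+2mr\,\mathcal L\partial_\xi^{m-1}u+O(H+J),\qquad Z=\partial_\xi^m(Xu)+O(H+J).$$
By (3.4) and (3.5),
$$\hat{\mathcal L}V=-f_yV-f_zZ+O(\mathcal E).$$

Put $e=V/|V|$ and $Z^\perp=Z-ee^*Z$. Since $|V|=\phi$ at our point,
$$\begin{aligned}\hat{\mathcal L}|V|&=e\cdot\hat{\mathcal L}V+\frac{|Z^\perp|^2}{2\phi}\\&\ge\mu\phi-L_0|e^*Z|-L_0|Z^\perp|+\frac{|Z^\perp|^2}{2\phi}-C_h\mathcal E\\&\ge(\mu_0+\delta)\phi-L_0|e^*Z|-C_h\mathcal E .\end{aligned}$$
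The conditions for a maximum give
$$e^*Z=X\phi+m\phi\,\bar\sigma^*\xi,\qquad \hat{\mathcal L}|V|\le\mathcal L\phi+mX\phi\cdot\bar\sigma^*\xi+\phi\,\hat{\mathcal L}|\xi|^m .$$
Direct computation shows $\hat{\mathcal L}|\xi|^m+mL_0|\bar\sigma^*\xi|=\Sigma_m$. Choose $K$ to bound $L_0+m|\bar\sigma|$ on $D_h$. Then
$$\mathcal L\phi+K|X\phi|-\delta\phi\ge(\mu_0-\Sigma_m)\phi-C_h\mathcal E\ge-M\phi|\sigma^*\xi|-C_h\mathcal E .$$
Finally, the vanishing of the $\xi$-gradient gives $\phi\,\xi_i=e\cdot\partial_i\partial_\xi^{m-1}u$. Hence $\phi|\sigma^*\xi|\le J$, and the claim follows.

Now put $\vartheta=|\nabla^{m-1}u|^2/E'^2$. By (3.1), (3.5) and Young's inequality,
$$0\le\vartheta\le C_h,\qquad \mathcal L\vartheta-K|X\vartheta|\ge\frac{J^2}{2E'^2}-C_h\qquad\text{in }D_h .$$
With $w$ from Lemma 1, set
$$\phi_0=K_1E\Big(\sup_{D_h}\vartheta-\vartheta\Big)+K_2Ew .$$
Choose first $K_1$ and then $K_2$ large. Then $0\le\phi_0\le C_hE$, and (3.6) fails at every point of $D_h$ for $\phi=\phi_0+a$, for any constant $a\ge0$. So $F-\phi_0$ has no positive interior maximum. This proves the lemma. ∎

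## 4. The a priori estimate: boundary part

### 4.1. Tangential derivatives

A *word of length $j$* is a product $\mathcal W_j$ of $j$ operators chosen among the $\partial_i$ and $T_i$. For $j\le m$, it is a differential operator of order at most $j$ with $C^2$ coefficients. So (3.1) and (3.5) give
$$|\mathcal L\mathcal W_{m-2}u|\le CE,\qquad|\mathcal L\mathcal W_{m-1}u|\le CU,\qquad|\mathcal L\mathcal W_mu|\le C(U+|X\nabla^mu|+R). \tag{4.1}$$
Reordering the letters of $\mathcal W_m$ changes $\mathcal W_mu$ by $O(E)$ and changes $X\mathcal W_mu$ by $O(U)$.

**Lemma 6.** *In $S$,*
$$U\le C\big(|XT^{m-1}u|+|T^mu|+E\big), \tag{4.2}$$
$$\mathcal L|T^mu|^2\ge c|X\nabla^mu|^2-CU^2-C|T^mu|\,R. \tag{4.3}$$
*There is also $\Theta\in C^2(S)\cap C(\overline S)$ with*
$$|\Theta|\le CE,\qquad \mathcal L\Theta\ge R. \tag{4.4}$$

*Proof.* Suppose a word of length $m$ contains at least two letters $\partial$. Move two of them to the left, and apply (2.4) to the remaining factor $v=\mathcal W_{m-2}u$. By (4.1), this bounds $|\mathcal W_mu|$ by words with one letter $\partial$ fewer, plus $CE$. Iterating gives $|\nabla^mu|\le C(|\nabla T^{m-1}u|+E)$. Now (2.3) gives (4.2).

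Similarly, (2.5) applied to $v=\mathcal W_{m-1}u$ gives
$$|X\nabla\mathcal W_{m-1}u|\le C(|XT\mathcal W_{m-1}u|+U).$$
Iterating gives $|X\nabla^mu|\le C(|XT^mu|+U)$. Inequality (4.3) now follows from (4.1), the bound $|T^mu|\le CU$ and Young's inequality.

If $m\ne2$, take $\Theta=0$. Let $m=2$. The first-order case of (1.4) gives $|Tu|\le CE_1$ in $S$. The first-order case of (4.3), together with (3.1), gives
$$\mathcal L|Tu|^2\ge cJ^2-CE_1^2\psi^{-1/2}.$$
With $q(t)=t^{-1/2}$ and large constants $K_1,K_2$, take
$$\Theta=\Gamma\big(K_1|Tu|^2-K_2(1+E_1^2)\phi_q(\psi)\big).\qquad∎$$

### 4.2. A local estimate

**Lemma 7.** *Let $x_0\in D$ with $h=\psi(x_0)\le h_0/2$, and let $S_h=\{x\in D:|\psi-h|\le h/2\}$. Then*
$$|\nabla^mu(x_0)|\le C\Big(E+\sup_{S_h}|T^mu|+\frac1h\sup_{S_h}|T^{m-1}(u-g)|\Big). \tag{4.5}$$

*Proof.* Let $\mathcal B\subset S_h$ be a ball of radius $ch$ centred at $x_0$. Take $\eta\in C_c^\infty(\mathcal B)$ with $0\le\eta\le1$, $\eta(x_0)=1$ and $|\nabla^j\eta|\le Ch^{-j}$ for $j=1,2$. Put
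$$B_1=\max\eta|\nabla^mu|,\qquad B_2=E+\sup_{\mathcal B}|T^mu|,\qquad v=T^{m-1}u-T^{m-1}u(x_0).$$

We have three inequalities in $\mathcal B$. First, (3.5) gives
$$\mathcal L(\eta^2|\nabla^mu|^2)\ge-Ch^{-2}U^2-CB_1R,$$
because the term $\eta^2|X\nabla^mu|^2$ absorbs all terms linear in $X\nabla^mu$. Second, since $|v|\le CE$, (4.1) and (4.2) give
$$\mathcal L|v|^2\ge|XT^{m-1}u|^2-CEU\ge cU^2-CB_2^2 .$$
Third, $\mathcal L(\psi-h)^2\ge c_0$ by (2.1).

Hence, for suitable constants $K_1,K_2,K_3$ independent of $h$, the function
$$\eta^2|\nabla^mu|^2+K_1B_1\Theta+K_2h^{-2}|v|^2+K_3h^{-2}B_2^2(\psi-h)^2$$
is a strict subsolution of $\mathcal L$ in $\mathcal B$. It attains its maximum on $\partial\mathcal B$, where $\eta=0$. Thus
$$B_1^2\le C\Big(B_1E+h^{-2}\sup_{\mathcal B}|v|^2+B_2^2\Big).$$
The oscillation of $T^{m-1}g$ on $\mathcal B$ is at most $CEh$, and (4.5) follows. ∎

### 4.3. Proof of the proposition

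Let
$$A=E+\sup_D\psi^{1/4}|\nabla^mu| .$$
This is finite, and $U\le A\psi^{-1/4}$ in $S$. We estimate the two suprema in (4.5) in terms of $A$, and then show that $A\le CE$.

*Step 1: tangential derivatives of order $m$.* Let $B=\sup_S|T^mu|$. By (4.3) and (4.4),
$$\mathcal L\big(|T^mu|^2+CB\Theta\big)\ge-CA^2\psi^{-1/2}.$$
On $\partial D$ we have $T^mu=T^mg=O(E)$. On $\{\psi=h_0\}$ we have $|T^mu|\le CA$. Lemma 2 gives $|T^mu|^2\le C(E^2+BE+A^2\psi)$. Taking the supremum shows $B\le CA$. Therefore
$$|T^mu|\le C\big(\sqrt{AE}+A\sqrt\psi\big)\quad\text{in }S. \tag{4.6}$$

*Step 2: tangential derivatives of order $m-1$.* Let $v$ be a component of $T^{m-1}u$, and let $\gamma$ be the same component of $T^{m-1}g$. Then $|\nabla\gamma|\le CE$ and $\omega_\gamma(t)\le C(\omega(t)+Et)$. With $G$ from Lemma 3, (4.1) gives
$$|\mathcal L(v-G)|\le C\big(A\psi^{-1/4}+\omega(\psi)/\psi\big).$$
The function $v-G$ vanishes on $\partial D$ and is bounded by $CE$. Also
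$$\int_0^{h_0}\min(s,t)\frac{\omega(s)}s\,ds\le t\big(\omega(t)+\Lambda(t)\big),\qquad \omega\le CE .$$
Lemma 2, applied to $\pm(v-G)$, gives
$$|T^{m-1}(u-g)|\le C\psi\,\big(A+\Lambda(\psi)\big)\quad\text{in }S. \tag{4.7}$$

Insert (4.6) and (4.7) into (4.5), and use $\Lambda(h/2)\le\Lambda(h)+CE$. This yields
$$|\nabla^mu|\le C\big(A+\Lambda(\psi)\big)\quad\text{where }\psi\le h_0/2. \tag{4.8}$$

*Step 3: the bound on $A$.* Let $h\le h_0/2$. Since $t^{1/4}\Lambda(t)\le CE$, (4.8) gives
$$\psi^{1/4}|\nabla^mu|\le C(h^{1/4}A+E)\quad\text{where }\psi\le h .$$
On $\partial D_h$ we use (4.5) with (4.6) and the trivial bound $|T^{m-1}(u-g)|\le CE$. Lemma 5 then gives
$$\sup_{D_h}|\nabla^mu|\le C\big(\sqrt{AE}+A\sqrt h\big)+C_hE .$$
Combining the two regions,
$$A\le Ch^{1/4}A+C\sqrt{AE}+C_hE,$$
with $C$ independent of $h$. Fix $h$ with $Ch^{1/4}\le\frac12$. Then $A\le CE$. Apart from the lower orders, (A3) has been used only on this $D_h$.

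*Step 4: conclusion.* Where $\psi\ge h_0/2$, the bound $A\le CE$ gives (1.4). Elsewhere, write $\xi=\Pi\xi+(\xi\cdot\nu)\nu$. By (3.1),
$$|\partial_\xi^mu|\le C(|T^mu|+E)|\xi|^m+C|\nabla^mu|\,|\xi|^{m-1}|\partial_\xi\psi| .$$
Now (4.6) and (4.8) give (1.4). ∎

## 5. Proof of Theorem 1

We use the standard theory of backward stochastic differential equations (BSDEs) on a bounded time interval [PP; EPQ, Section 2.1]. If the generator is uniformly Lipschitz in $(y,z)$ and the data are square-integrable, there is a unique square-integrable solution. It depends continuously in $L^2$ on the terminal value and on additive perturbations of the generator.

**Uniqueness.** Let $u,u'$ be solutions, and put $\theta=t_0\wedge\tau_h$. Itô's formula and the inequality $2\mu-L_0^2\ge2\delta$ give
$$|u-u'|^2(x)\le\mathbb E\big[e^{-2\delta\theta}|u-u'|^2(x_\theta)\big].$$
Let $h\to0$ and $t_0\to\infty$. The integrand is bounded and tends to zero on $\{\tau<\infty\}$. If $\delta>0$, it also tends to zero on $\{\tau=\infty\}$. If $\delta=0$, then $\mathbb E\tau\le\psi(x)$, so that event is null. Hence $u=u'$.

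**Approximation.** For each $n$, choose a small $\varepsilon=\varepsilon_n\le1/n$ and put
$$\sigma^n=(\sigma*\varrho_\varepsilon,\ \varepsilon I_d),\qquad b^n=b*\varrho_\varepsilon,\qquad g^n=g*\varrho_\varepsilon .$$
Fix a smooth vector field $\mathbf v$ pointing strictly inward on $\partial D$. To define $f^n$, mollify $f(x+\varepsilon\mathbf v(x),y,z)$ at a scale much smaller than $\varepsilon$, and subtract $y/n$. The function $f^n$ does not depend on the $d$ added columns of $z$.

If $\varepsilon_n$ is small enough, the following hold.

- (A2) holds with the same $L_0$ and $\delta$, and with $\mu+\frac1{2n}$ in place of $\mu$. If $\delta=0$, then $\mathcal L^n\psi\le-\frac12$.
- (A3) holds on $D_{1/n}$ with the same $M$ and $r$, and with $P$ extended by zeros. The gain $\frac1{2n}$ absorbs the errors, because the coefficients converge in $C^1(\overline D)$.
- The constants of Sections 2–4 are uniform for large $n$. Moreover, $\Lambda^n\le\Lambda$ and $\limsup E_m^n\le CE_m$.

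The $n$-th problem is uniformly elliptic and has a solution $u^n\in C^\infty(D)\cap C^m(\overline D)$. To see this, replace $(f^n,g^n)$ by $(tf^n,tg^n)$ with $0\le t\le1$. As in (2.2), any solution $v$ satisfies $\mathcal L^n|v|^2\ge-2E_0^n|v|$, so it is bounded independently of $t$. Since $f^n$ grows linearly, the $W^{2,p}$ estimate and interpolation give a $C^1$ bound independent of $t$. The Leray–Schauder theorem in $C^1(\overline D)$ and Schauder regularity now apply [GT, Theorems 3.7, 6.19, 9.15, 11.3 and Lemma 9.17].

By the proposition, $u^n$ satisfies (1.4) uniformly for large $n$. In particular, $(u^n)$ is bounded in $W^{m,p}(D)$ for every $p<\infty$. A subsequence converges in $C^{m-1}(\overline D)$ and weakly-$*$ in $W^{m,\infty}_{\rm loc}(D)$. The limit $u$ satisfies (1.4) and equals $g$ on $\partial D$. If $m\ge2$, it satisfies the equation a.e.

**The limit is a solution.** Fix $x\in D_h$ and $\theta=t_0\wedge\tau_h$. Let $x^n_t$ be the diffusion with coefficients $\sigma^n,b^n$ started at $x$. It is driven by $W$ and an independent $d$-dimensional Wiener process. Then $\sup_{t\le t_0}|x_t^n-x_t|\to0$ in $L^2$. Let $\theta_n$ be the minimum of $\theta$ and the exit time of $x^n$ from $D_{h/2}$. Then $\mathbb P(\theta_n<\theta)\to0$.

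The processes
$$Y_t^n=u^n(x^n_{t\wedge\theta_n}),\qquad Z^n_t=\mathbf 1_{t<\theta_n}(\nabla u^n\sigma^n)(x_t^n)$$
are bounded uniformly in $n$. By Itô's formula, they solve a BSDE on $[0,\theta]$ with generator $f(x_t,\cdot,\cdot)$ plus an error tending to zero in $L^2$. Their terminal values tend to $u(x_\theta)$ in $L^2$. By stability, $Y^n$ converges to the solution of (1.3) with terminal value $u(x_\theta)$. It also converges to $u(x_{t\wedge\theta})$. So $u$ is a solution.

**Solutions in the a.e. sense.** Suppose $v\in C^{1,1}_{\rm loc}(D)\cap C(\overline D)$ satisfies (1.1) a.e. Its mollifications $v_\varepsilon$ converge in $C^1_{\rm loc}$, and $\mathcal Lv_\varepsilon\to-f(x,v,Xv)$ locally uniformly. Itô's formula for $v_\varepsilon$ gives (1.3) in the limit. Thus $v=u$. ∎

## 6. Proof of Theorem 2

By (4.1) and the bound $A\le CE$, we have $|\mathcal L^nT^{m-1}u^n|\le CE\psi^{-1/4}$. Viscosity inequalities are stable under uniform convergence. So, componentwise and in the viscosity sense,
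$$|\mathcal LT^{m-1}u|\le CE\psi^{-1/4}\quad\text{in }S. \tag{6.1}$$
The same holds for fixed linear combinations of components.

On $\overline S$ define the $C^2$ functions
$$s=\sigma^*\nabla\psi,\qquad \tilde\sigma=\sigma\Big(I-\frac{ss^*}{|s|^2}\Big),\qquad \pi(x)=x-\psi\,\frac{\sigma s}{|s|^2}.$$
Then $\pi(x)=x$ on $\partial D$, and
$$X\pi=\tilde\sigma+O(\psi),\qquad \tilde\sigma s=0,\qquad \tilde\sigma^*\nu=0. \tag{6.2}$$
Moreover, $\tilde\sigma$ vanishes exactly where $\sigma$ has rank one.

### Part (a)

Here $\tilde\sigma=0$ on $\partial D$, so $|X\pi|\le C\psi$. For $x_0\in\partial D$, put $V=(\pi-x_0,\psi^2)$. Since $|XV|\le C\psi$ and $|V|\ge\psi^2$,
$$\mathcal L|V|\le|\mathcal LV|+\frac{|XV|^2}{2|V|}\le C\quad\text{in }S.$$
On $\partial D$ we have $|V|=|x-x_0|$.

Let $v,\gamma$ be corresponding components of $T^{m-1}u$ and $T^{m-1}g$. Apply Lemma 2 to $\pm(v-\gamma(x_0))-CE|V|$, using (6.1). This gives $|v-\gamma(x_0)|\le CE(|V|+\psi)$.

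Given $x\in S$, choose $x_0$ to be a nearest boundary point. Then $|V(x)|\le C\psi(x)$. Hence $|T^{m-1}(u-g)|\le CE\psi$ in $S$. Now apply (4.5) and (4.6) to $u^n$ and let $n\to\infty$. We obtain $|\nabla^mu|\le CE$ near $\partial D$. Elsewhere this bound follows from Theorem 1. ∎

### Part (b)

We adapt the classical harmonic example $\operatorname{Im}(\zeta\log\zeta)$. Constants may now depend on all the data. Put $\Lambda_0(t)=\int_t^1\omega_0(r)r^{-1}dr$.

*A holomorphic model.* For $\operatorname{Im}\zeta\ge0$, $\zeta\ne0$, define
$$\Phi(\zeta)=\int_0^1\frac{\omega_0(r)}{r-i\zeta}\,dr,\qquad \Psi(\zeta)=\int_0^\zeta\Phi,\qquad\Psi(0)=0.$$
We have $|r-i\zeta|\ge\max(r,|\zeta|)$. The assumptions on $\omega_0$ give
$$\int_0^1\frac{\omega_0(r)}{\max(r,t)^2}\,dr\le\frac{3\omega_0(t)}t .$$
Hence $|\Phi'(\zeta)|\le3\omega_0(|\zeta|)/|\zeta|$. Splitting the integral for $\Phi$ at $r=|\zeta|$ gives, for $|\zeta|\le1$,
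$$\Phi(\zeta)=\Lambda_0(|\zeta|)+O(1),\qquad \Psi(\zeta)=\zeta\Lambda_0(|\zeta|)+O(|\zeta|). \tag{6.3}$$

For real $t\ne0$, put
$$\varphi_0(t)=\operatorname{Im}\Phi(t)=\int_0^1\frac{t\,\omega_0(r)}{r^2+t^2}\,dr .$$
Then $|\varphi_0(t)|+|t\varphi_0'(t)|\le6\omega_0(|t|)$. Treating $|t|\le2|a|$ and $|t|>2|a|$ separately, we get
$$|\varphi_0(t+a)-\varphi_0(t)|\le C\omega_0(|a|). \tag{6.4}$$
Let $\varphi_j(t)=\int_0^t\varphi_{j-1}$ for $j\ge1$. Then $\varphi_1=\operatorname{Im}\Psi$ on the real axis.

*A complex coordinate.* Let $\sigma(x_0)$ have rank at least two, where $x_0\in\partial D$. By (6.2), there is a unit vector $e\perp\nu(x_0)$ with $\tilde\sigma^*(x_0)e\ne0$. Near $x_0$, define
$$\zeta(x)=e\cdot(\pi(x)-x_0)+i\lambda\psi,\qquad \lambda=|\tilde\sigma^*e|/|s|>0 .$$
Then $X\zeta=\tilde\sigma^*e+i\lambda s+O(\psi)$. The vectors $\tilde\sigma^*e$ and $\lambda s$ are orthogonal and have equal length. Hence $\sum_j(X_j\zeta)^2=O(\psi)$. Also $|\zeta|\ge c\psi$. Therefore
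$$\mathcal L\Psi(\zeta)=\Phi(\zeta)\mathcal L\zeta+\tfrac12\Phi'(\zeta)\sum_j(X_j\zeta)^2=O(1+|\log\psi|),$$
and $X\Psi(\zeta)$ obeys the same bound.

Let $\eta$ be a smooth cutoff with small support, equal to $1$ near $x_0$. Put $\beta=\eta\operatorname{Im}\Psi(\zeta)$ and $\ell(x)=e\cdot(x-x_0)$. Then
$$|\mathcal L\beta|\le C\psi^{-1/4}\ \text{ in }S,\qquad \beta=\eta\,\varphi_1(\ell)\ \text{ on }\partial D. \tag{6.5}$$

*The boundary data.* Let $\mathcal T=\sum_ie_iT_i$. Since $\mathcal T\ell(x_0)=1$, we may assume $\mathcal T\ell\ge\frac12$ on the support of $\eta$. Let the first component of $g$ be
$$g^1=\eta\,(\mathcal T\ell)^{1-m}\varphi_m(\ell),$$
and let the other components vanish. By (6.4), $g\in C^{m-1,1}$ and $\omega\le C\omega_0$. Moreover,
$$\mathcal T^{m-1}g^1=\eta\,\varphi_1(\ell)+\gamma,$$
where $\gamma$ is a combination of the $\varphi_j(\ell)$ with $j\ge2$, with compactly supported $C^2$ coefficients. So $\gamma\in C^{1,1}$. Lemma 3 gives $G=\gamma+O(\psi)$ with $|\mathcal LG|\le C$.

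*The lower bound.* Put $v=\mathcal T^{m-1}u^1$. The function $v-\beta-G$ vanishes on $\partial D$. By (6.1), (6.5) and Lemma 2,
$$v=\beta+\gamma+O(\psi).$$
Let $p_t=x_0+t\nu(x_0)$ and $c_1=\lambda(x_0)|\nabla\psi(x_0)|>0$. Then $|\zeta(p_t)|\asymp t$ and $\operatorname{Im}\zeta(p_t)=c_1t+O(t^2)$. Since $|\Lambda_0(at)-\Lambda_0(t)|\le|\log a|$, (6.3) gives $\beta(p_t)=c_1t\Lambda_0(t)+O(t)$. Consequently
$$\frac{v(p_{2t})-v(p_t)}t=c_1\Lambda_0(t)+O(1).$$
The segment $[p_t,p_{2t}]$ lies in $D_{ct}$, and $|\nabla v|\le C(1+|\nabla^mu|)$ a.e. This proves the lower bound. ∎

## 7. Two examples on the hypotheses

**Normal nondegeneracy cannot be dropped.** Let $D$ be the unit disc. Take $\mathcal L=\partial_1^2$, $f=0$, and on $\overline D$ take $\psi=(1-|x|^2)/2$ and $g=|x_1|$. All hypotheses hold for $m=1$, except that $X\psi=0$ at $(0,\pm1)$. The solution is $u=\sqrt{1-x_2^2}$. Its gradient grows like $\psi^{-1/2}$ along $x_1=0$.

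**The threshold in (A3) is exact when $L_0=0$.** This extends the example in [Z1, Remark 3.2] to all orders. On $D=(-1,1)$, take $\sigma=\alpha x$, $b=\beta x$ and $f=-\mu y$, with constants $\alpha\neq0$, $\beta\in\mathbb R$ and $\mu>0$. Let $g(-1)=0$ and $g(1)=1$. The solution is $(x^+)^\kappa$, where $\kappa$ is the positive root of
$$p(\kappa):=\tfrac12\alpha^2\kappa(\kappa-1)+\beta\kappa=\mu .$$
With $r=P=0$ we have $\Sigma_m=p(m)$. So Theorem 1 applies when $p(m)<\mu$. When $p(m)>\mu$, we have $\kappa<m$, and $u\notin C^{m-1,1}_{\rm loc}(D)$.

## References

[DTW] J. Dai, S. Tang, B. Wu, *Interior gradient and Hessian estimates for the Dirichlet problem of semi-linear degenerate elliptic systems: a probabilistic approach*, arXiv:1807.11769.

[DP] R. W. R. Darling, E. Pardoux, *Backwards SDE with random terminal time and applications to semilinear elliptic PDE*, Ann. Probab. 25 (1997), 1135–1159.

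[EPQ] N. El Karoui, S. Peng, M. C. Quenez, *Backward stochastic differential equations in finance*, Math. Finance 7 (1997), 1–71.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HS] G. N. Hile, A. Stanoyevitch, *Gradient bounds for harmonic functions Lipschitz on the boundary*, Appl. Anal. 73 (1999), 101–113.

[K1] N. V. Krylov, *On moment estimates for quasiderivatives of solutions of stochastic equations with respect to the initial data, and their applications*, Math. USSR-Sb. 64 (1989), 505–526.

[K2] N. V. Krylov, *Smoothness of the payoff function for a controllable diffusion process in a domain*, Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989), 66–96.

[OR] O. A. Oleinik, E. V. Radkevich, *Second Order Equations with Nonnegative Characteristic Form*, Plenum, 1973.

[PP] E. Pardoux, S. Peng, *Adapted solution of a backward stochastic differential equation*, Systems Control Lett. 14 (1990), 55–61.

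[Z1] W. Zhou, *The quasiderivative method for derivative estimates of solutions to degenerate elliptic equations*, Stochastic Process. Appl. 123 (2013), 3064–3099; arXiv:1112.5689.

[Z2] W. Zhou, *A probabilistic approach to interior regularity of fully nonlinear degenerate elliptic equations in smooth domains*, Appl. Math. Optim. 67 (2013), 419–452; arXiv:1112.5692.
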